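# Unitary groups in defining characteristic are not Lie primitive in $E_8$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Craven proved that a finite simple subgroup of the algebraic group $E_8$, of Lie type in the defining characteristic and not of type $\mathrm{PSL}_2$ or $E_8$, is strongly imprimitive, with eight possible exceptions. We remove five of them: $\mathrm{PSU}_3(3)$, $\mathrm{PSU}_3(4)$, $\mathrm{PSU}_3(8)$, $\mathrm{PSU}_4(2)$ and $\mathrm{PSp}_4(2)'$.

## 1. Introduction

Let $G$ be the simple algebraic group of type $E_8$ over an algebraically closed field $k$ of characteristic $p>0$, and let $V=\operatorname{Lie}(G)$. Let $\operatorname{Aut}^+(G)$ be the group generated by the inner automorphisms and the standard $p$-power Frobenius map. It contains every Frobenius endomorphism of $G$ and acts semilinearly on $V$.

For a finite subgroup $H$ of $G$, let $\Gamma$ be its stabilizer in $\operatorname{Aut}^+(G)$. We call $H$ *Lie primitive* if it lies in no proper closed subgroup of positive dimension. We call $H$ *strongly imprimitive* if it lies in such a subgroup that is $\Gamma$-stable. A strongly imprimitive subgroup yields no maximal subgroups of the finite groups $E_8(q)$ beyond those that come from the algebraic group.

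Suppose that $H$ is simple of Lie type in characteristic $p$, and not of type $E_8$. Liebeck and Seitz [LS1] reduced the question of imprimitivity to finitely many groups. The best previous result is the following.

**Theorem (Craven [Cr, Theorem 1.1]).** *Suppose also that $H$ is not of type $\mathrm{PSL}_2$. Then $H$ is strongly imprimitive, unless possibly $H$ is one of*
$$\mathrm{PSL}_3(3),\ \mathrm{PSL}_3(4),\ \mathrm{PSU}_3(3),\ \mathrm{PSU}_3(4),\ \mathrm{PSU}_3(8),\ \mathrm{PSU}_4(2),\ \mathrm{PSp}_4(2)',\ {}^2B_2(8).$$

To our knowledge none of these cases has since been settled. For example, all four unitary groups are still treated as possible socles of maximal subgroups in [GGL, §6.6]. For work on the individual groups $E_8(2)$ and $E_8(3)$, see [Wa].

**Theorem 1.** *Let $H\le G$. Suppose that $p=2$ and $H$ is $\mathrm{PSU}_3(4)$, $\mathrm{PSU}_3(8)$, $\mathrm{PSU}_4(2)$ or $\mathrm{PSp}_4(2)'$, or that $p=3$ and $H$ is $\mathrm{PSU}_3(3)$. Then $H$ is strongly imprimitive.*

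**Corollary 2.** *Let $H\le G$ be simple of Lie type in characteristic $p$, not of type $\mathrm{PSL}_2$ or $E_8$, and not one of*
$$\mathrm{PSL}_3(3),\qquad \mathrm{PSL}_3(4),\qquad {}^2B_2(8).$$
*Then $N_G(H)$ is not Lie primitive. If $\bar G$ is almost simple with socle $G^\sigma=E_8(q)$, then any maximal subgroup of $\bar G$ with socle $H$ equals $N_{\bar G}(X^\sigma)$ for a proper, closed, $\sigma$-stable subgroup $X$ of positive dimension.*

*Proof.* Take the overgroup $X$ given by Theorem 1 or by Craven's theorem. Then $N_G(H)\le N_G(X)<G$. In the finite case $N_{\bar G}(H)$ normalizes $X^\sigma$, and $X^\sigma\ne G^\sigma$ because $G^\sigma$ is irreducible on $V$. ∎

We do not settle the three remaining groups.

Our starting point is Craven's computer-assisted determination of the possible composition factors of $H$ on $V$ (Proposition 2.2). The new arguments need no computer. They use centralizers of $p'$-subgroups of $H$ to construct root elements and cocharacters that $H$ permutes.

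## 2. Preliminaries

The Lie algebra $V$ is simple, and is irreducible as a $G$-module. Write $\varphi$ for its Brauer character. If $R$ is a finite $p'$-subgroup, then $C_G(R)^\circ$ is reductive with Lie algebra $V^R$. In a simply connected group, centralizers of semisimple elements are connected, so two commuting semisimple elements lie in a maximal torus.

We identify the cocharacter lattice of a maximal torus with the root lattice $\Lambda$, in which roots have norm $2$. If $\lambda\in\Lambda$ and $\iota$ is a primitive $n$th root of unity, then $\lambda(\iota)=1$ if and only if $\lambda\in n\Lambda$.

### Semisimple elements

We use the following standard data; see [CG] and [Cr, Chapter 2]. The semisimple classes of order $3$ are:

| centralizer | $A_8$ | $E_6A_2$ | $D_7T_1$ | $E_7T_1$ |
|---|---|---|---|---|
| dimension | 80 | 86 | 92 | 134 |
| $\varphi$ | $-4$ | 5 | 14 | 77 |
| norm of a representative $\lambda$ | 8 | 6 | 4 | 2 |

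Here $A_8=\mathrm{SL}_9/\mu_3$. A semisimple element of order $4$ with $\varphi=0$ has centralizer $A_3D_5$. One represented by a cocharacter of norm $4$ has $\varphi=64$. A semisimple element of order $5$ with a $54$-dimensional centralizer has as centralizer a Levi subgroup $A_2D_5T_1$.

### Root lines

A *root line* is a root space $V_\alpha$ for some maximal torus. Any two root lines are root spaces $V_\alpha,V_\beta$ for a common maximal torus. They commute if and only if $(\alpha,\beta)\ge0$. Call them *adjacent* if $(\alpha,\beta)=1$.

**(R1)** *At most one root line is adjacent to each of two non-commuting root lines.*

Indeed, $\bigoplus_{(\gamma,\alpha)\ge1}V_\gamma$ is stable under the stabilizer of $V_\alpha$. It therefore depends only on $V_\alpha$, and contains all root lines adjacent to it. If $(\alpha,\beta)<0$, the only possible root $\gamma$ with $(\gamma,\alpha),(\gamma,\beta)\ge1$ is $\alpha+\beta$.

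**(R2)** *If $H$ permutes a non-empty set of pairwise commuting root lines, then $H$ lies in a proper parabolic subgroup.*

The corresponding root subgroups generate a unipotent group normalized by $H$, so the Borel–Tits theorem applies.

**(R3)** *Let $p=2$ and $t=\prod_{i=1}^m x_{\alpha_i}(1)$, where the $\alpha_i$ are pairwise orthogonal simple roots. Then the $C_G(t)$-conjugates of $V_{\alpha_1}$ commute pairwise.*

Grade $V$ by $\mu=\sum\alpha_i^\vee$. By the description of involution centralizers [AS, LS2], all degrees are at most $3$, and $C_G(t)$ lies in the parabolic subgroup defined by $\mu$. Thus $V_{\ge2}$ is abelian and $C_G(t)$-stable, and it contains $V_{\alpha_1}$.

### Criteria for strong imprimitivity

The following criteria are essentially known; compare [LS1] and [Cr, Chapter 3].

**Lemma 2.1.** *A non-trivial finite subgroup $H$ is strongly imprimitive if one of the following holds:*

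1. *some $\Gamma$-stable subspace $0\ne V'\ne V$ has a stabilizer of positive dimension;*
2. *$H$ lies in a proper parabolic subgroup;*
3. *$V^H\ne0$.*

*Proof.* In (1), take the stabilizer of $V'$.

In (2), if $H$ is $G$-completely reducible then it lies in a proper Levi subgroup, and we take $HC_G(H)^\circ$. Otherwise $H$ lies in a $\Gamma$-stable proper parabolic subgroup, by the centre theorem for spherical buildings [RC]; see also [LMS].

In (3), we may assume that (2) fails. The stabilizer of a non-zero nilpotent element lies in a proper parabolic subgroup [Ke]. By Jordan decomposition, all elements of the subalgebra $V^H$ are therefore semisimple, so $V^H$ is abelian. Repeated use of [Bo, 9.1] shows that $\operatorname{Lie}C_G(V^H)$ contains $V^H$. Now apply (1). ∎

### The remaining composition factors

Modules are denoted by their dimensions, and exponents are multiplicities.

**Proposition 2.2 (Craven [Cr, Propositions 7.2, 8.2, 8.3 and §12.3]).** *If $H$ is as in Theorem 1 and is not strongly imprimitive, then its composition factors on $V$ are as follows.*

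- $\mathrm{PSp}_4(2)'$: $\ 8_1^6,8_2^6,4_1^{16},4_2^{16},1^{24}$.
- $\mathrm{PSU}_4(2)$: $\ (20,20^*)^2,14^4,6^8,(4,4^*)^7,1^8$.
- $\mathrm{PSU}_3(8)$: *dimensions* $27^2,9^{18},8^3,1^8$.
- $\mathrm{PSU}_3(4)$: *dimensions* $24^2,9^{10},8^6,3^{20},1^2$.
- $\mathrm{PSU}_3(3)$: $\ (15,15^*)^4,7^8,(6,6^*)^3,(3,3^*)^5,1^6$ *or* $27,(15,15^*)^4,7^6,(6,6^*)^2,(3,3^*)^5,1^5$.

From now on we assume that $H$ has these composition factors.

## 3. The group $\mathrm{PSp}_4(2)'\cong\mathrm{Alt}(6)$

On an element of order $3$, the modules $8_i$ have trace $-1$, and $4_1,4_2$ have traces $1,-2$ in some order. So $\varphi=-12-16+24=-4$ on all such elements. If $\langle x,y\rangle\cong3^2$ is a Sylow $3$-subgroup, then
$$\dim C_G(x,y)=(248-32)/9=24.$$

On the other hand, $y$ lies in $C_G(x)=\mathrm{SL}_9/\mu_3$. A preimage of $y$ has scalar cube, so it has at most three distinct eigenvalues. Hence $\dim C_G(x,y)\ge3\cdot3^2-1=26$. These composition factors therefore do not occur.

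## 4. The group $\mathrm{PSU}_4(2)$

Let $H=\mathrm{SU}_4(2)$, and let $\omega\in\mathbb F_4$ have order $3$. As Brauer characters,
$$6=\Lambda^2 4,\qquad 14=4\cdot4^*-2,\qquad 20=4\cdot6-4^*.$$
The real parts of the values are:

| | $4$ | $6$ | $14$ | $20$ | $V$ |
|---|---|---|---|---|---|
| $\operatorname{diag}(\omega,\omega,\omega,1)$ | $-1/2$ | $-3$ | 5 | 2 | 5 |
| $\operatorname{diag}(\omega,\omega,\omega^2,\omega^2)$ | $-2$ | 3 | 2 | $-4$ | $-4$ |
| $\operatorname{diag}(\omega,\omega^2,1,1)$ | 1 | 0 | $-1$ | $-1$ | 14 |

For a non-isotropic point $r$ of the natural module, let $x_r\in H$ act as $1$ on $r$ and as $\omega$ on $r^\perp$. Then $C_G(x_r)$ has type $E_6A_2$. Let $A_r\cong\mathrm{SL}_3$ be its $A_2$ factor, so that $Z(A_r)=\langle x_r\rangle$.

The stabilizer $M_r=C_H(x_r)\cong\mathrm{GU}_3(2)$ of $r$ is maximal in $H$, and acts on $A_r$ by inner automorphisms. Put $Q_r=O_3(M_r)\cong3^{1+2}$. Then $M_r/Q_r\cong\mathrm{SL}_2(3)$.

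**Lemma 4.1.** *$Q_r$ centralizes $A_r$.*

*Proof.* Suppose not. Since $Q_r/\langle x_r\rangle$ is a chief factor of $M_r$, every non-central $d\in Q_r$ acts non-trivially on $A_r$. As $d$ is conjugate to $d^{-1}$ in $M_r$, its image in $\mathrm{PGL}_3$ has three distinct eigenvalues. So $d$ has trace $-1$ on $\operatorname{Lie}(A_r)$.

The elements $d,dx_r,dx_r^2$ all have $\varphi=14$. Thus $d$ has trace $14$ on $V^{x_r}$, and trace $15$ on $\operatorname{Lie}(E_6)$. Consequently $C_{E_6}(d)^\circ$ has dimension $36$ and type $A_5T_1$, and
$$\dim C_{E_6}(Q_r)=(78+8\cdot15)/9=22.$$
But the fixed points of an automorphism of $A_5T_1$ of order dividing $3$ have dimension $m_1^2+m_2^2+m_3^2$, where $m_1+m_2+m_3=6$. This never equals $22$. ∎

**Lemma 4.2.** *If $r\perp s$, then $A_r$ and $A_s$ lie in a subsystem subgroup $\mathrm{SL}_5$, as the groups $\mathrm{SL}_3$ on the coordinates $\{1,2,5\}$ and $\{3,4,5\}$. For some $\eta$ of order $3$,*
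$$x_r=\operatorname{diag}(\eta,\eta,1,1,\eta),\qquad x_s=\operatorname{diag}(1,1,\eta,\eta,\eta).$$

*Proof.* By the table, $x_rx_s$ has centralizer $A_8$. Choose a maximal torus containing $x_r$ and $x_s$. Write the roots of $A_r$ and $A_s$ as $\pm\alpha_i$ and $\pm\beta_j$, where $\sum_{i=1}^3\alpha_i=\sum_{j=1}^3\beta_j=0$.

The two systems have no common root. Otherwise both lie in a subsystem $A_3$, and $x_rx_s$ centralizes a subsystem $D_5$. So each row and column of the matrix $((\alpha_i,\beta_j))$ is zero or a permutation of $(1,-1,0)$. The matrix is therefore zero, or a Latin square, or has exactly one zero row and one zero column.

The elements $x_r,x_s$ are represented by $\pm(\alpha_1-\alpha_2)$ and $\pm(\beta_1-\beta_2)$, of norm $6$. In the first two cases any two rows differ by a constant modulo $3$, so these vectors are orthogonal modulo $3$. Then $x_rx_s$ has a representative of norm divisible by $3$. This is false for the class with centralizer $A_8$.

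In the third case the roots generate a subsystem $A_4$ in the stated configuration. The two scalars $\eta$ agree, since otherwise $x_rx_s$ has a representative of norm $4$. ∎

We now construct an $M_r$-stable root line $\ell_r\subset\operatorname{Lie}(A_r)$ and set $\ell_{gr}=g\ell_r$ for $g\in H$. We shall show that these lines commute pairwise. By (R2) and Lemma 2.1, this proves Theorem 1 for $\mathrm{PSU}_4(2)$.

**Case 1: the involution of $M_r/Q_r$ centralizes $A_r$.** The image of $M_r$ in $\mathrm{PGL}_3$ is cyclic of order $3$ or is $\mathrm{Alt}(4)$. Let $O\le\mathrm{SL}_3$ be the lift of its Sylow $2$-subgroup, and let $s\perp r$.

The element $x_s$ acts non-trivially on $\operatorname{Lie}(A_r)^O$. For $O=1$ this follows from Lemma 4.2. Otherwise $x_s$ cyclically permutes the three matrices $v-1$, for $1\ne v\in O$. As $M_r$ acts on $\operatorname{Lie}(A_r)^O$ through a group of order $3$, we may choose an $M_r$-stable line $\ell_r$ on which $x_s$ has eigenvalue different from $1$. This eigenvalue is the same for all ordered orthogonal pairs $(r,s)$, because $H$ is transitive on them.

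In the matrix units of Lemma 4.2, we get
$$\ell_r\subset\langle E_{15},E_{25}\rangle,\qquad \ell_s\subset\langle E_{35},E_{45}\rangle,$$
or the transposed inclusions. Thus $\ell_r$ and $\ell_s$ are adjacent root lines, and in particular they commute.

If $r\ne r'$ are not orthogonal, then $(r+r')^\perp$ contains distinct non-isotropic points $s,s'$. Both $\ell_s$ and $\ell_{s'}$ are adjacent to $\ell_r$ and to $\ell_{r'}$. They are distinct, since otherwise the perfect group $H=\langle M_s,M_{s'}\rangle$ would act non-trivially on a line. By (R1), $\ell_r$ and $\ell_{r'}$ commute.

**Case 2: the involution of $M_r/Q_r$ acts non-trivially.** It acts as a transvection $u\in A_r$. Let $\ell_r$ be the root line of $u$, which is $M_r$-stable.

Given $r'\ne r$, there are an isotropic point $v\perp r,r'$ and an element $g\in H$ with $gv=v$ and $gr=r'$. If $r\perp r'$, take $g$ to be a coordinate transposition. Otherwise take $v=\operatorname{rad}(r+r')$ and $g=x_{r''}^{\pm1}$, where $r''$ is a third non-isotropic point of $r+r'$.

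Let $t\in M_r$ be the unitary transvection with centre $v$. It commutes with $g$. In $C_G(x_r)$ we have $t=ut'$, where $t'\in E_6$ and $t'^2=1$. The involution classes of $E_6$ are $A_1$, $2A_1$ and $3A_1$, and $E_6A_1$ is a Levi subsystem of $E_8$. Hence $t$ has the form in (R3), with $V_{\alpha_1}=\ell_r$. So $\ell_r$ commutes with $g\ell_r=\ell_{r'}$. ∎

## 5. The group $\mathrm{PSU}_3(8)$

We prove that $V^H\ne0$. Use an orthonormal basis of the natural module $U$, and let $\xi\in\mathbb F_{64}$ have order $9$. Working modulo scalars, put
$$z=\operatorname{diag}(\xi,\xi,\xi^{-2}),\qquad y=\operatorname{diag}(\xi,\xi^{-1},1),\qquad d=y^3.$$
Let $\tau$ and $t$ be the permutation matrices of $(123)$ and $(12)$. Define
$$D=\langle y,z\rangle\cong9\times3,\qquad P=D\langle\tau\rangle,\qquad F=\langle d,\tau\rangle\cong3^2.$$

The group $N=\langle\mathrm{PSU}_3(2),z\rangle\cong\mathrm{PGU}_3(2)$ has order $216$ and is maximal in $H$ [At]. We have $N=F\rtimes K$, where $K=C_N(t)\cong\mathrm{SL}_2(3)$ contains $z$ and has centre $\langle t\rangle$. Since $|P|=81$, it follows that $H=\langle P,K\rangle$.

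Write $U^{(j)}$ for the twist of $U$ by the $2^j$th power map. Up to twists, the simple modules of dimensions $8$, $9$ and $27$ are $\mathfrak{sl}(U)$, $U\otimes U^{(1)}$ and $U\otimes U^{(2)}\otimes U^{(4)}$. Their standard bases give the following dimensions of fixed spaces.

| | $\langle z\rangle$ | $\langle d\rangle$ | $D$ | $P$ | $F$ | $F\langle z\rangle$ |
|---|---|---|---|---|---|---|
| $8$ | 4 | 2 | 2 | 0 | 0 | 0 |
| $9$ | 2 | 3 | 0 | 0 | 1 | 0 |
| $27$ | 12 | 9 | 0 | 0 | 3 | 2 |
| $V$ | 80 | 86 | 14 | 8 | 32 | 12 |

**Step 1: $A=C_G(P)^\circ$ is a subsystem subgroup $\mathrm{SL}_3$.**

We have $C_G(z)=\mathrm{SL}_9/\mu_3$. The element $y$ lies in a subgroup $\mathrm{SL}_2(8)$ of $C_H(z)$, in which it is conjugate to its inverse. This subgroup lifts to $\mathrm{SL}_9$, as its Schur multiplier is trivial. Let $m_j$ be the multiplicity of $\xi^j$ as an eigenvalue of the lift of $y$. Then
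$$m_0+2\sum_{j=1}^4m_j=9,\qquad m_0^2+2\sum_{j=1}^4m_j^2=15.$$
The case $m_0=1$ fails because $\sum m_j\equiv\sum m_j^2\pmod 2$. So $m_0=3$, and the other $m_j$ are at most $1$.

Thus $C_G(D)^\circ=AZ$, where $A$ is a subsystem subgroup $\mathrm{SL}_3$, and $Z\ge D$ is a maximal torus of $C_G(A)=E_6$. The element $\tau$ acts on $Z$ as an element of $W(E_6)$.

Suppose that $\tau$ does not centralize $A$. Then $\dim C_A(\tau)\le4$, so $\dim C_Z(\tau)\ge4$. Therefore $\tau$ acts on $Z$ trivially or as a Coxeter element of a subsystem $A_2$, and $[Z,\tau]$ lies in a subsystem subgroup $\mathrm{SL}_3$. But $z\in[D,\tau]$, so $z$ then centralizes a subsystem $E_6$. This contradicts $C_G(z)=A_8$, and proves Step 1.

**Step 2: $C=C_G(F)^\circ$ has type $D_4T_4$.**

We have $C_G(d)=E_6A_2$. An automorphism of order dividing $3$ has connected fixed-point group

- $E_6$, $D_5T_1$, $A_5T_1$, $D_4T_2$, $A_4A_1T_1$ or $A_2^3$ on $E_6$;
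- $A_2$, $A_1T_1$ or $T_2$ on $A_2$.

Since $\dim C=32$, its type is $D_4T_4$, $A_4A_1^2T_2$ or $A_2^4$.

In the second case $C$ is a Levi subgroup, whose centre is a $2$-dimensional torus containing $F$. The quaternion subgroup of $K$ acts faithfully on $F$, and so embeds in $\mathrm{GL}_2(\mathbb Z)$. This is impossible.

In the third case $A$ is one of the four factors, because $F$ lies in a maximal torus of $C_G(A)$. The element $z$ centralizes $A$, and its fixed points on the product of the other three factors have dimension at least $6$. This contradicts $\dim V^{F\langle z\rangle}=12$.

**Step 3: $K$ fixes a non-zero element of $\operatorname{Lie}(A)$.**

Let $C'=[C,C]\cong\mathrm{Spin}_8$. The element $z$ acts non-trivially on $F\le Z(C)=T_4$, so its fixed points on $T_4$ have dimension $0$ or $2$. Its fixed points on $C'$ thus have dimension $12$ or $10$, and contain $A$.

Automorphisms of $D_4$ of order $3$ have fixed-point types $A_3T_1$, $A_1^3T_1$, $A_2T_2$ (inner), or $G_2$, $A_2$ (outer). Hence $z$ acts as an inner automorphism, with centralizer $AT_2$.

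As $K$ is generated by conjugates of $z$, and $Z(C')(k)=1$, the action of $K$ on $C'$ is given by a homomorphism $\rho:K\to C'$. The unipotent element $\rho(t)$ commutes with $\rho(z)$, so it lies in $A$.

If $\rho(t)\ne1$, then it is a transvection $x_\alpha(1)$ of $A$. Its centralizer contains $\rho(K)$ and fixes $V_\alpha\subset\operatorname{Lie}(A)$ pointwise, as required.

Suppose that $\rho(t)=1$. Let $\mathfrak z$ be the $2$-dimensional centre of $\operatorname{Lie}(C')$, and put $Y=\operatorname{Lie}(C')/\mathfrak z$. This is a self-dual module of dimension $26$, and $\operatorname{Lie}(A)$ maps isomorphically onto $Y^z$.

The group $K/\langle t\rangle\cong\mathrm{Alt}(4)$ has generators $g_1,g_2,g_3$ with product $1$, where $g_1,g_2$ are conjugate to $z^{\pm1}$ and $g_3^2=1$. Scott's inequality [Sc] gives
$$8+8+13\le\sum_i\dim Y^{g_i}\le\dim Y+\dim Y^K+\dim (Y^*)^K=26+2\dim Y^K.$$
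So some non-zero $x\in\operatorname{Lie}(A)$ is fixed by $K$ modulo $\mathfrak z$. The map $g\mapsto gx-x$ is a homomorphism $K\to\mathfrak z$. It is trivial, since $K/K'$ has order $3$. This proves Step 3.

The vector found in Step 3 is fixed by $\langle P,K\rangle=H$, so Lemma 2.1 applies. ∎

## 6. Frames and cocharacters

Let $H=\mathrm{SU}_3(q)=\mathrm{PSU}_3(q)$, with $q\in\{3,4\}$, and let $\Omega$ be the set of non-isotropic points. A *frame* is a set of three pairwise orthogonal points of $\Omega$. The group $H$ is transitive on ordered frames.

Let $\{e_1,e_2,e_3\}$ be the coordinate frame and $E$ the diagonal subgroup of $H$. Let $M$ be the stabilizer of $e_3$, and $N$ the stabilizer of the coordinate frame. These are distinct maximal subgroups of $H$.

Fix $\zeta\in\mathbb F_{q^2}\subset k$ of order $q+1$. Put $z=z_3=\operatorname{diag}(\zeta,\zeta,\zeta^{-2})$, and define $z_1,z_2$ by permuting coordinates. Then $M=C_H(z)$ and $z_1z_2z_3=1$.

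Let $\mathcal W$ be the quotient of the permutation module $k\Omega$ by the span of the sums of frames. Its dual is the space of *frame functions*, that is, functions $\Omega\to k$ whose sum on each frame is zero. The name is borrowed from Gleason's theorem on Hilbert spaces [Gl].

Suppose that $\lambda$ is a cocharacter of $G$ centralized by $M$. For $r=ge_3\in\Omega$, put
$$\lambda_r=g\lambda g^{-1},\qquad b_r=d\lambda_r(1)\in V,\qquad W=\langle b_r:r\in\Omega\rangle.$$
We write $\lambda_j,b_j$ when $r=e_j$. The operator $\operatorname{ad}b_r$ acts as the scalar $n$ on vectors of $\lambda_r$-degree $n$.

**Lemma 6.1.** *Suppose that $\lambda$ has norm $12$, that $z=\lambda(\iota)$ with $\iota$ of order $q+1$, and that $\lambda_1,\lambda_2,\lambda_3$ commute. If $q=3$, suppose also that $\varphi(z_1z_2^{-1})\ne64$. Then $\lambda_1+\lambda_2+\lambda_3=0$, and $W$ is a non-zero quotient of $\mathcal W$.*

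*Proof.* By the action of $N$, the three inner products $(\lambda_i,\lambda_j)$ with $i\ne j$ have a common value $m$. The sum of the $\lambda_j$ has norm $36+6m\le108$. It lies in $(q+1)\Lambda$, since $z_1z_2z_3=1$.

For $q=4$ its norm is divisible by $50$ and by $6$, so it is zero. For $q=3$ its norm is $0$ or $96$. In the latter case $m=10$, so $\lambda_1-\lambda_2$ has norm $4$ and $\varphi(z_1z_2^{-1})=64$, contrary to hypothesis.

Finally, $b_r\ne0$ because a vector of norm $12$ does not lie in $p\Lambda$. ∎

## 7. The group $\mathrm{PSU}_3(4)$

For $r\in\Omega$, let $\pi_r$ be the orthogonal projection onto $r$. We regard it as an element of the simple $8$-dimensional module $S=\mathfrak{gl}_3(k)/kI$.

**Lemma 7.1.** *The map $r\mapsto(\pi_r,\pi_r^{(1)})$ induces an isomorphism $\mathcal W\to S\oplus S^{(1)}$.*

*Proof.* The map is well defined because the projections of a frame sum to $I$. It is surjective because the summands are simple and non-isomorphic.

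By Steinberg's tensor product theorem, $y=\operatorname{diag}(\zeta,\zeta^{-1},1)$ has a non-zero fixed vector on every simple $kH$-module. Its fixed space on $S\oplus S^{(1)}$ has dimension $4$. So it suffices to show that the $y$-invariant frame functions form a space of dimension at most $4$.

This space is the sum, over $m\in\mathbb Z/5$, of the spaces of frame functions satisfying
$$f(\operatorname{diag}(c_1,c_2,c_3)r)=(c_1c_2c_3^{-2})^mf(r)\qquad(c_j^5=1).$$
Under diagonal unitary matrices and coordinate permutations, each point of $\Omega$ is equivalent to $e_3$, $(a,a^2,0)$, $(1,a,a)$ or $(1,1,1)$, where $a\in\mathbb F_4\setminus\mathbb F_2$. For each such $a$, write $a=\theta+\theta^{-1}$ with $\theta^5=1$. The following are frames:
$$\begin{array}{llll}
\text{(F1)}& e_3,&(a,a^2,0),&(a^2,a,0);\\
\text{(F2)}&(a,a^2,0),&(1,a^2,a^2),&(a,1,a);\\
\text{(F3)}&(\theta,a,a),&(a,\theta,a),&(a,a,\theta);\\
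\text{(F4)}&(1,1,1),&(a,\theta,\theta^{-1}),&(a,\theta^{-1},\theta).
\end{array}$$

Let $v_j(a)$ be the value of $f$ at the point with $1$ in position $j$ and $a$ elsewhere. By (F1), (F2), (F4) and their coordinate permutations, these six values determine $f$.

If $m=0$, then (F3) imposes the two independent relations $\sum_jv_j(a)=0$. This leaves dimension at most $4$.

If $m\ne0$, then $f$ vanishes at every point with a zero coordinate. So (F2) gives $v_i(a)=v_j(a^2)$ for all $i\ne j$, and the six values have a common value $v$. Now (F3) gives $(2\theta^m+\theta^{-2m})v=0$. As $p=2$, we obtain $f=0$. ∎

The fixed spaces of $z$ on the simple modules of dimensions $24,9,8,3$ have dimensions $4,2,4,0$. Thus
$$\dim C_G(z)=8+20+24+2=54,$$
and $C_G(z)$ is a Levi subgroup $A_2D_5T_1$. Its centre is the image of a cocharacter $\lambda$ conjugate to the sixth fundamental coweight. This has norm $12$, and its degrees on $V$ lie in $[-4,4]$.

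The group $M$ centralizes $\lambda$. A maximal torus containing $E$ contains the centre of each $C_G(z_j)$, so the $\lambda_j$ commute. Hence Lemma 6.1 applies.

**Lemma 7.2.** *The Lie subalgebra $\mathfrak a$ generated by $W$ is proper in $V$.*

*Proof.* Suppose first that $W\cong S\oplus S^{(1)}$. The module $S\otimes S^{(1)}$ is simple of dimension $64$, and is not a composition factor of $V$. So the two summands commute. The subalgebra generated by the first summand is then a non-zero ideal of $\mathfrak a$ with non-zero centralizer. As $V$ is simple, $\mathfrak a\ne V$.

Otherwise $W$ is simple. After relabelling $\Omega$ by a field automorphism if necessary, we identify $W$ with $S$ and $b_r$ with $\pi_r$. The map
$$\psi:W\to V/W,\qquad x\mapsto x^{[2]}+W,$$
is quadratic, with polarization $[x,x']+W$. It vanishes at each $b_r$, since $b_r^{[2]}=b_r$.

Put $W_r=\langle b_s:s\perp r\rangle$. For $r=e_3$ this is the upper left block $\mathfrak{gl}_2$, with $b_r=I_2$. Since $b_r$ commutes with $W_r$, the restriction of $\psi$ descends to $\mathfrak{gl}_2/kI_2$.

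In the coordinates $(X_0,X_1,X_2)=(x_{11}+x_{22},x_{12},x_{21})$, the elements $b_s$ map to $(1,0,0)$ and to the five points $(1,\theta,\theta^{-1})$ with $\theta^5=1$. A quadratic form vanishing at these five points is a multiple of $X_0^2+X_1X_2$. If it also vanishes at $(1,0,0)$, it is zero. Hence $[W_r,W_r]\subseteq W$ for all $r$.

For fixed $s$, the spaces $W_r$ with $r\perp s$ all contain $b_s$, and they span $W$. Indeed, for $s=e_1$ their sum contains $W_{e_2}$, $W_{e_3}$ and $W_{e_1}$, the last because $b_r\in W_r$. So $[b_s,W]\subseteq W$ for all $s$, and $\mathfrak a=W\ne V$. ∎

The space $\mathfrak a$ is stable under $z$ and under $\operatorname{ad}b_3$. The eigenvalues of these two commuting operators determine the $\lambda$-degree modulo $5$ and modulo $2$. Since all degrees lie in $[-4,4]$, the space $\mathfrak a$ is graded. It is therefore stable under $\lambda(k^\times)$.

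Finally, $\Gamma$ permutes the $H$-conjugates of $\langle z\rangle$, and so it permutes the centres $\lambda_r(k^\times)$ of their centralizers. Thus $\mathfrak a$ is $\Gamma$-stable, and Lemma 2.1(1) applies. ∎

## 8. The group $\mathrm{PSU}_3(3)$

Here $p=3$, and we write $\zeta=i$. Put $y=\operatorname{diag}(-i,i,1)$, so that $z_1^2=zy$. Let $K=\mathrm{SU}_2(3)\le M$ and $R=O_2(K)\cong Q_8$. Then $y\in R$, $Z(K)=\langle z^2\rangle$ and $M=KE$. The group $P=RE=M\cap N$ is a Sylow $2$-subgroup of $M$, and its conjugates generate $M$.

### 8.1. The embedding of $M$

As Brauer characters, up to duality, $6=S^2(3)$, $7=3\cdot3^*-2$ and $15=S^2(3)\cdot3^*-3$, while $27$ is the Steinberg character. The real parts of the values are as follows. The last column holds for both lists in Proposition 2.2.

| | $3$ | $6$ | $7$ | $15$ | $27$ | $V$ |
|---|---|---|---|---|---|---|
| $z^2$ | $-1$ | 2 | $-1$ | $-1$ | 3 | $-8$ |
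| $z^{\pm1}$ | $-1$ | $-2$ | 3 | $-1$ | 3 | 0 |
| $y$ | 1 | 0 | $-1$ | $-1$ | $-1$ | 0 |

These elements represent all classes of orders $2$ and $4$. Therefore $\dim V^E=(248-24)/16=14$, and $C_G(z)=(\mathrm{SL}_4\times\mathrm{Spin}_{10})/\mu_4$. Let $U_4$, $U_6=\Lambda^2U_4$, $U_{10}$ and $U_{16}$ be the usual modules for the two factors. The eigenspaces of $z$ on $V$ are
$$\Lambda^2U_6\oplus\Lambda^2U_{10},\qquad U_6\otimes U_{10},\qquad U_4\otimes U_{16}\ \text{ and its dual},$$
with eigenvalues $1$, $-1$ and $\pm i$ respectively.

The group $K\cong\mathrm{SL}_2(3)$ has trivial Schur multiplier and abelianization of order $3$. So it lifts uniquely to $\mathrm{SL}_4\times\mathrm{Spin}_{10}$. Its involution lifts to a central element, which acts trivially on $U_6$ and $U_{10}$. The composition factors of $K$ on these two modules therefore have dimensions $1$ and $3$. The $3$-dimensional simple module is projective.

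Let $t_6,t_{10}$ be the Brauer traces of $y$ on $U_6,U_{10}$. The trace of $y$ on $U_4\otimes U_{16}$ is zero, as $Z(R)$ acts there by $-1$. Since $zy$ is an involution, we obtain
$$0=\varphi(y)=\tfrac12(t_6+t_{10})^2-8,\qquad -8=\varphi(zy)=\tfrac12(t_6-t_{10})^2-8.$$
So $t_6=t_{10}=\pm2$, which gives two cases for the action of $K$:

- **(I)** $U_6$ has factors $1^3,3$, and $U_{10}$ has factors $1^4,3^2$.
- **(II)** $U_6=3\oplus3$, so $U_4=1\oplus3$; and $U_{10}=1\oplus3\oplus3\oplus3$.

Let $\tilde z_1$ be a lift of $z_1$. It normalizes the lift of $K$. For some sign $\epsilon$, its square acts as $\epsilon y$ on $U_6$ and as $-\epsilon y$ on $U_{10}$. An orthogonal space of odd dimension has no isometry with square $-1$. Applying this to $U_6^R$ in case (I), and to $U_{10}^R$ in case (II), we find that on $U_{10}$
$$\tilde z_1^2=-y\ \text{ in case (I)},\qquad \tilde z_1^2=y\ \text{ in case (II)}.$$

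In both cases the $i$-eigenspace of $\tilde z_1$ on $U_{10}$ has dimension $3$. The corresponding subgroup $B\cong\mathrm{SL}_3$ of $\mathrm{Spin}_{10}$ centralizes $E$. Since $C_G(E)^\circ$ has rank $8$ and dimension $14$, its derived group is $B$.

### 8.2. Case (I)

On the $4$-dimensional space $U_{10}^R$ we have $\tilde z_1^2=-1$. So $\tilde z_1$ centralizes one factor $A$ of $\mathrm{Spin}(U_{10}^R)=\mathrm{SL}_2\times\mathrm{SL}_2$, and $A$ is a standard $\mathrm{SL}_2$ in $B$.

The group $K$ has no subgroup of index $2$, so it normalizes $A$. Thus $M$ normalizes $A$, and $P$ centralizes $A$. As the conjugates of $P$ generate $M$, the group $M$ centralizes $A$.

Now $N/E\cong\mathrm{Sym}(3)$ acts on $B$. The involution $s$ of $P/E$ centralizes $A$. An outer involutory automorphism of $B$ has fixed points $\mathrm{SO}_3$, so $s$ acts trivially or as $\operatorname{diag}(1,1,-1)$. An element of order $3$ in $N/E$ acts as a unipotent element $u\in B$ inverted by $s$.

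If $s$ acts trivially, then $u=1$ and $N$ centralizes $A$. Otherwise the nilpotent matrix $n=u-u^{-1}$ anticommutes with $s$, so
$$n=\begin{pmatrix}0&v\\ f&0\end{pmatrix},\qquad v\in k^2,\quad f\in(k^2)^*,\quad 2f(v)=\operatorname{tr}n^2=0.$$
Choose non-zero $v',f'$ with $v\in kv'$, $f\in kf'$ and $f'(v')=0$. Then $v'\otimes f'\in\operatorname{Lie}(A)$ commutes with $n$. It also commutes with $u$, which is a polynomial in $n$.

In either case a non-zero vector is fixed by $\langle M,N\rangle=H$, and Lemma 2.1(3) applies.

### 8.3. Case (II)

Define $\lambda(c)\in\mathrm{SL}_4$ to act as $c^{-3}$ and $c$ on the summands of $U_4=1\oplus3$. Then $M$ centralizes $\lambda$, and $z=\lambda(\pm i)$. The norm of $\lambda$ is $12$, and its degrees on $V$ lie in $[-4,4]$.

As $\lambda$ centralizes both $E$ and $B$, it is central in $C_G(E)^\circ$. The same then holds for each $\lambda_j$, so Lemma 6.1 applies. The $\lambda_j$ generate a $2$-dimensional torus $T$, normalized by $N$.

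The torus $\lambda(k^\times)$ is the connected centralizer of $K$ in the $A_3$ factor of $C_G(z)$. Hence $\Gamma$ permutes its $H$-conjugates, and $W$ is $\Gamma$-stable. By Lemma 2.1(1), it remains to show that $W\ne V$ and that $T$ stabilizes $W$.

Write a character $\chi$ of $E$ as $(\chi_1,\chi_2,\chi_3)$, where $\chi_j=\chi(z_j)$. There are twelve characters of order $4$. Six are the permutations of $(i,-i,1)$, and we call these *root characters*. The other six are the permutations of $(i,i,-1)$ and $(-i,-i,-1)$.

**Lemma 8.1.** *The weight space $\mathcal W_\chi$ is spanned by $e_1,e_2$ if $\chi=1$. It is zero if $\chi$ has order $2$, and has dimension at most $1$ if $\chi$ has order $4$. For a root character with $\chi_3=1$, it is spanned by the $\chi$-component of the point $(1,1,0)$.*

*Proof.* We prove the dual statements for a frame function $f$ of weight $\chi$. Projectively, $z_j$ multiplies the $j$th coordinate by $i$. Put $c=1-i$. The $E$-orbits on $\Omega$ are represented by the coordinate permutations of $e_3$, $(1,1,0)$ and $(1,1,c)$. We use the frames
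$$\{e_3,(1,1,0),(1,-1,0)\},\qquad\{(1,1,0),(1,-1,c),(1,-1,-c)\}.$$

If $\chi^2=1$, these frames and their permutations show that $f$ is determined by the values $f(e_j)$. These values sum to zero, and they vanish if $\chi\ne1$.

Let $\chi$ have order $4$, say with $\chi_3=\pm1$. Then $f$ vanishes at points whose first or second coordinate is zero. Put $v_1=f(c,1,1)$, $v_2=f(1,c,1)$ and $v_3=f(1,1,c)$. By the second frame, $f(1,1,0)$ determines $v_3$.

The set $\{(c,1,1),(1,c,1),(1,1,c)\}$ is a frame, and remains one when $c$ is replaced by $ic$. Hence
$$v_1+v_2+v_3=0,\qquad \chi_1v_1+\chi_2v_2+\chi_3v_3=0.$$
If $\chi_3=1$, then $\chi_1\ne\chi_2$, so $f(1,1,0)$ determines $f$. If $\chi_3=-1$, then $f(1,1,0)=v_3=0$, so $v_1$ determines $f$. ∎

In particular, $\dim W\le14$.

**Lemma 8.2.** *If $\chi$ is a root character, then $T$ stabilizes $W_\chi$.*

*Proof.* We may assume that $\chi_3=1$. The element $h=b_1-b_2$ is fixed by $E$ and negated by $R\setminus\langle y\rangle$. Up to sign it has three $M$-conjugates $h,h',h''$, lying in the three non-trivial eigenspaces of $R/Z(R)$.

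By Lemma 8.1, $W_\chi$ lies in the span of the $M$-conjugates of $b_1$, and so in $\langle b_3,h,h',h''\rangle$. As $\chi(y)=-1$, we get $W_\chi\subseteq\langle h',h''\rangle$.

Any $w\in W_\chi$ thus has $\lambda_3$-degree $0$. So $w=w'+w''$, where $w'$ and $w''$ are $T$-weight vectors of $\lambda_1$-degrees $\pm1$ and $\mp3$. The semisimple operator $\operatorname{ad}h$ acts on them as $\pm2$ and $0$. It is therefore enough to show that $h',h''\in[h,V]$, for then $w''=0$.

We examine the two components of $h\in\mathfrak{sl}_4\oplus\mathfrak{so}_{10}$. Realize the $3$-dimensional $K$-module $L$ through the rotation group of a tetrahedron. Let $a\in L$ span the axis of the half-turn $y$, and let $J\in\mathfrak{so}(L)$ be the infinitesimal rotation about this axis. The automorphism of $K/Z(K)$ induced by $z_1$ is also induced by a quarter-turn $\rho$ about this axis.

*The component in $\mathfrak{sl}_4$.* It commutes with $\lambda$, so it preserves $U_4=1\oplus L$. On $L$ it commutes with $\tilde z_1$, which is a scalar multiple of $\rho$. Since it is negated by $R\setminus\langle y\rangle$, it is zero on the first summand and is a multiple of $J$ on $L$.

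*The component in $\mathfrak{so}_{10}$.* Write $U_{10}=kv_0\perp(L\otimes U)$, where $U$ is a $3$-dimensional orthogonal space on which $K$ acts trivially. On $L\otimes U$ we have $\tilde z_1=\rho\otimes g$, with $g$ orthogonal and $g^2=1$.

Since $h$ commutes with $B$ and with $\tilde z_1$, it acts as a scalar multiple of $\tilde z_1$ on the $(-1)$-eigenspace of $y$. On the $1$-eigenspace of $y$, it interchanges $kv_0$ and $a\otimes U$. So this component is
$$c\,J\otimes g+v_0\wedge(a\otimes u)$$
for some $c\in k$ and $u\in U$. If $u\ne0$, then $u$ is an eigenvector of $g$, because $h$ commutes with $\tilde z_1$. It is also non-isotropic, because $h$ is semisimple. Choose an orthogonal basis $u_1,u_2,u_3$ of eigenvectors of $g$, with $u\in ku_1$.

We conclude that $h$ lies in the $K$-stable subalgebra
$$\mathfrak{so}(L)\oplus\mathfrak{so}(kv_0\oplus L\otimes u_1)\oplus\mathfrak{so}(L\otimes u_2)\oplus\mathfrak{so}(L\otimes u_3).$$
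This is a direct sum of five copies of the simple algebra $\mathfrak{sl}_2$. Each copy is $K$-stable, since $K$ has no subgroup of index $2$.

In each copy, the projections of $h,h',h''$ are either all zero or form a basis of $R$-eigenvectors. In the latter case the bracket of any two is a non-zero multiple of the third, as $\mathfrak{sl}_2$ is perfect. Hence $h',h''\in[h,V]$. ∎

Let $W'$ be the sum of those weight spaces $W_\chi$ that are $T$-stable. It is $N$-stable, and it contains $W^E=\langle b_1,b_2\rangle$ and all weight spaces for root characters. We show that $W'$ is $M$-stable, one eigenspace of $z$ at a time.

*Eigenvalue $1$.* By Lemmas 8.1 and 8.2, the whole of $W^z$ lies in $W'$.

*Eigenvalue $\pm i$.* Let $0\ne W_\chi\subseteq W'$ with $\chi_3=\pm i$. Since $M$ centralizes $\lambda_3$, the $M$-module generated by $W_\chi$ is homogeneous for $\lambda_3$. It is a sum of weight spaces $W_\psi$ with $\psi_3=\chi_3$. If $\psi$ is a root character, then $W_\psi\subseteq W'$. If not, then $\psi$ is fixed by an element of $N$ that interchanges $\lambda_3$ with $\lambda_1$ or $\lambda_2$. So $W_\psi$ is stable under two of the $\lambda_j$, and again $W_\psi\subseteq W'$.

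*Eigenvalue $-1$.* Let $\mathcal W^-$ be this eigenspace in $\mathcal W$. Its only possible weights are $(i,i,-1)$ and $(-i,-i,-1)$, each with multiplicity at most $1$. As $Z(K)$ acts trivially on $\mathcal W^-$, all composition factors of $K$ on it are trivial. So if $\mathcal W^-\ne0$, then $K$ fixes one of the two weight spaces pointwise. The field automorphism of $\mathbb F_9$ permutes points and frames, and so acts $k$-linearly on $\mathcal W$. It normalizes $K$ and interchanges the two weights. Thus $K$ acts trivially on $\mathcal W^-$, and $M=KE$ stabilizes both corresponding weight spaces of $W$.

Therefore $W'$ is stable under $\langle M,N\rangle=H$. It contains $b_3$, so $W'=W$, and $T$ stabilizes $W$. This completes case (II) and the proof of Theorem 1. ∎
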